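\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Bp}{\mathbb P_1}
\newcommand{\Bc}{\mathbb C}
\newcommand{\fF}{\mathfrak F}
\newcommand{\db}{\bar\partial}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\const}{\mathrm{const}}

\title{A short computation of $H^{0,1}(L\Bp)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lempert and Zhang identified the Dolbeault group $H^{0,1}$ of the space of $C^k$ or $W^{k,p}$ loops in the Riemann sphere with the sum of a line and a space of local functionals. We give a short, elementary proof of their theorem, the same for every regularity class. Locality is reduced to the integral of one rational function, and the inverse isomorphism is given by a formula.
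\end{abstract}

\maketitle

\section{Introduction}

The loops in a complex manifold form a complex manifold of infinite dimension, about whose Dolbeault groups little is known. For the Riemann sphere, Lempert and Zhang [LZ] computed the group $H^{0,1}$ and found that it is made of local functionals of the loop. Their theorem underlies Zhang's determination of the Picard group of this loop space [Z], which answered a question of Millson and Zombro [MZ]. As far as we know, the original proof is the only one so far. Here we give a simpler one.

Let $S^1=\mathbb R/\mathbb Z$. Throughout, $LM$ is the manifold of maps $S^1\to M$ of one given class, either $C^k$ with $1\le k\le\infty$, or $W^{k,p}$ with $1\le k<\infty$, $1\le p<\infty$. We use the calculus of [L1,2]. Thus a map is smooth if its iterated directional derivatives exist and are jointly continuous; $L\Bc$ is a Fr\'echet algebra; and a smooth or holomorphic map $M\to N$ induces a smooth or holomorphic map $LM\to LN$. Denote by $\fF$ the space of holomorphic $F\colon\Bc\times L\Bc\to\Bc$ such that
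\begin{enumerate}
\item $F(\zeta/\lambda,\lambda^2y)=O(\lambda^2)$ as $\lambda\to0$;
\item $F(\zeta,\xi+\eta)=F(\zeta,\xi)+F(\zeta,\eta)$ when $\xi,\eta$ have disjoint supports;
\item $F(\zeta,y+\const)=F(\zeta,y)$.
\end{enumerate}

\begin{thm}[Lempert--Zhang]\label{main}
There is an isomorphism of locally convex spaces
\[
\beta\colon\Bc\oplus\fF\to H^{0,1}(L\Bp).
\]
\end{thm}

Here $\fF$ has the compact--open topology. Forms have the compact--$C^\infty$ topology, that of uniform convergence of all iterated differentials on compact sets, and $H^{0,1}$ has the quotient topology. On holomorphic functions the first two topologies agree, by Cauchy's estimates.

Two groups act on $H^{0,1}(L\Bp)$ by pullback. The M\"obius group $G$ also acts on $\Bc\oplus\fF$, trivially on $\Bc$ and on $\fF$ by
\begin{equation}\label{act}
(g^*F)(\zeta,y)=g'(\zeta)\,F\bigl(g\zeta,\,y/g'(\zeta)\bigr).
\end{equation}
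To describe the action of the $C^k$ diffeomorphisms of $S^1$, let $\Lambda$ be the space of one--forms on $S^1$ of class $C^{k-1}$, resp.\ $W^{k-1,p}$. The part $F_1$ of $F\in\fF$ that is linear in $y$ does not depend on $\zeta$ (see Section 1) and annihilates constants. So $(c,F)\in\Bc\oplus\fF$ determines a $\Phi\in\Lambda^*$ by
\begin{equation}\label{Phi}
\Phi(dy)=F_1(y),\qquad \Phi(dt)=c.
\end{equation}
This identifies $\Bc\oplus\fF$ with the space of pairs $(\Phi,F)$ that satisfy the first equation, and diffeomorphisms act naturally on such pairs.

\begin{thm}\label{equi}
The isomorphism $\beta$ commutes with the actions of $G$ and of the $C^k$ diffeomorphisms of $S^1$.
\end{thm}

Diffeomorphisms preserve the line $\Bc$ and act in the evident way on the quotient $\fF$, but they do not preserve the splitting. We shall see in Section 6 that this is unavoidable, so the equivariance asserted in [LZ] has to be read in this sense.

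We keep the starting point of [LZ]: normalized solutions of $\db u=f$ on the sets of loops that miss a point, and the function $F=\alpha(f)$ derived from them. The three main steps are then done differently.

The first step is to prove that $F$ satisfies (2). In [LZ] this takes a reduction to lowest weight vectors, an induction on the degree, and a limit of singular integrals paired with a distribution. We introduce a companion $R$ of $F$, which is simply translated when $f$ is translated by a loop. Because of this only the quadratic term of $F$ has to be examined. There the obstruction is, as in [LZ], a path of integration pinched by two arcs of a loop, but it now appears as a pole of an elementary function.

The second step is to find the kernel of $\alpha$. In [LZ] this is done with lowest weight vectors, Hartogs' theorem, and a study of the double points of a family of cubic curves. We apply Liouville's theorem on one family of rational curves, built from a disc and a triangle.

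The third step is to construct a form from $F$. In [LZ] this needs a theorem that rewrites $F$ as an additive function of $\dot y$, an analytic continuation, and a cut--off function on $L\Bp$. The cut--off function is unavailable for $W^{1,p}$ loops with $p<3$, and these are treated separately, by classifying the elements of $\fF$. We replace all this by a formula for a density of $F$, and a partition of unity on $\Bp$.

Some of the ideas have other sources. Obtaining a function such as $R$ by solving $\db$ along rational curves is the mechanism of the Penrose transform [EPW]. The density is modeled on the energy measure of a Dirichlet form [FOT, \S3.2]. Rational curves are used to show that holomorphic functions on loop spaces are constant in [LS]. Lemma \ref{loc} is a version of [LZ, Lemma 1.2a]; see also [BDLR]. Cutting an integral into pieces that belong to short arcs is taken from [LZ, \S5]. No result of these works is assumed. We do not revisit the finer description of $\fF$ that [LZ] gives for particular regularities, since it is no longer needed for Theorem \ref{main}.

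Section 1 constructs the density, and Section 2 attaches a holomorphic cocycle to a closed form. In Section 3 we show that $\alpha$ takes values in $\fF$, and in Section 4 we compute its kernel. Section 5 constructs $\beta$, and Section 6 concludes the proofs.

\section{The space $\fF$ and its densities}

For a holomorphic function $F$ on $\Bc\times L\Bc$ we write $F',F''$ for its differentials in $y$, and $F=\sum F_m$ for its expansion in terms homogeneous in $y$. If $F_m=\sum_\nu\zeta^\nu E_{m\nu}(y)$, then $\lambda^j$ has coefficient $\sum_{2m-\nu=j}\zeta^\nu E_{m\nu}(y)$ in the Laurent series of $F(\zeta/\lambda,\lambda^2y)$. Hence (1) holds if and only if each $F_m$ is a polynomial in $\zeta$ of degree $\le 2m-2$. In that case $F_0=0$ and $F_1$ is independent of $\zeta$.

On the polynomial $\psi=F_m(\cdot,y)$, formula \eqref{act} is the usual action
\begin{equation}\label{rep}
g^*\psi=(g')^{1-m}\,\psi\circ g
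\end{equation}
of $G$ on polynomials of degree $\le2m-2$. By the maximum principle in $\zeta$, the series $\sum g^*F_m$ converges uniformly on compact sets, even across $\zeta=g^{-1}\infty$. So \eqref{act} does define continuous operators on $\fF$, and they fix $F_1$. We shall also use the identity
\begin{equation}\label{mob}
\frac{g'(\zeta)}{g\zeta-gx}=\frac1{\zeta-x}+\frac{g''(\zeta)}{2g'(\zeta)},\qquad g\in G,
\end{equation}
whose last term does not involve $x$.

\begin{prop}\label{dens}
With $(c,F)\in\Bc\oplus\fF$ one can associate, linearly and continuously, a holomorphic function $D(\zeta,y;\rho)$ on $\Bc\times L\Bc\times L\Bc$, linear in $\rho$, such that
\begin{enumerate}
\item[(a)] $D(\zeta,y;1)=F(\zeta,y)$;
\item[(b)] $D(\zeta,y+\const;\rho)=D(\zeta,y;\rho)$, and $D(\zeta,0;\rho)=0$;
\item[(c)] $D(\zeta,y;\rho)=D(\zeta,z;\rho)$ if $y=z$ near $\supp\rho$;
\item[(d)] the function associated with $(c,g^*F)$ is $g'(\zeta)D(g\zeta,y/g'(\zeta);\rho)$.
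\end{enumerate}
\end{prop}

We first restate condition (2).

\begin{lem}\label{loc}
A holomorphic $F$ with $F_0=0$ satisfies {\rm(2)} if and only if $F''(\zeta,y)[\xi,\eta]=0$ for all $\zeta,y$, whenever $\xi,\eta$ have disjoint supports.
\end{lem}

\begin{proof}
For sufficiency, integrate over $y=s\xi+t\eta$, $0\le s,t\le1$. Conversely, (2) is inherited by each $F_m$. Let $m\ge2$, and let $E$ be the symmetric $m$--linear form of $F_m(\zeta,\cdot)$. Suppose $y_1,\dots,y_m$ fall into two nonempty groups, and supports from different groups do not meet. By (2) the monomial $s_1\cdots s_m$ is absent from $F_m(\zeta,\sum s_jy_j)$, so $E(y_1,\dots,y_m)=0$.

Now let $\supp\xi$ and $\supp\eta$ be at distance $\delta>0$. With a partition of unity, split $y$ into pieces whose supports have diameter $<\delta/m$. No chain of $m-2$ such supports connects $\supp\xi$ to $\supp\eta$. Therefore every term in the resulting expansion of $E(\xi,\eta,y,\dots,y)$ vanishes.
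\end{proof}

\begin{proof}[Proof of Proposition \ref{dens}]
Take $\Phi$ from \eqref{Phi}, consider the symmetric bilinear form
\[
B=B_{\zeta,y}=\int_0^1(1-s)F''(\zeta,sy)\,ds,
\]
and put
\begin{equation}\label{D}
D(\zeta,y;\rho)=\Phi(\rho\,dy)+B(\rho y,y)-\tfrac12B(\rho,y^2).
\end{equation}
By Cauchy's estimates $D$ depends continuously on $(c,F)$. By (3), $B(1,\cdot)=0$, and $B$ does not change when a constant is added to $y$. So (a) is Taylor's formula $F=F_1+B(y,y)$. If a constant $\lambda$ is added to $y$, then $B(\rho y,y)$ and $\frac12B(\rho,y^2)$ both increase by $\lambda B(\rho,y)$; this gives (b).

If $y=z$ near $\supp\xi$, then $F'(\zeta,y)[\xi]=F'(\zeta,z)[\xi]$, as one sees by integrating Lemma \ref{loc} along the segment from $y$ to $z$. Differentiating, we find that $F''(\zeta,y)[\xi,\eta]$ involves $y$ and $\eta$ only through their values near $\supp\xi$. This gives (c). Finally, (d) follows by substituting \eqref{act} in \eqref{D}.
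\end{proof}

\section{The cocycle of a closed form}

This section contains what we need of [LZ, \S3], with proofs. We identify $\Bp=\Bc\cup\{\infty\}$ with the manifold of constant loops, and put $U_a=\Bp\setminus\{a\}$. Our loops are rectifiable, so the open sets $LU_a$ cover $L\Bp$. Let
\[
Z=\{(a,x)\colon x\in LU_a\},\qquad \Omega=\{(a,b,x)\colon x\in LU_a\cap LU_b\}.
\]
An \emph{$a$--line} is a holomorphic curve $\Bp\ni\lambda\mapsto g(y+\lambda)\in L\Bp$, where $y\in L\Bc$, $g\in G$, and $g\infty=a$. It passes through the constant loop $a$ at $\lambda=\infty$, and otherwise lies in $LU_a$. Every loop in $LU_a$ is on an $a$--line. For $\zeta\in\Bc$ the $\zeta$--lines are, up to an affine change of $\lambda$, the curves
\[
P(\zeta,y,\lambda)=\zeta-\frac1{y+\lambda}.
\]

Fix a closed smooth $(0,1)$ form $f$ on $L\Bp$, and a $v\in C^\infty(\Bp)$ with $\db v=f|\Bp$. Such a $v$ is unique up to a constant.

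\begin{prop}\label{cusp}
For each $a\in\Bp$ there is a unique $u_a\in C^\infty(LU_a)$ that solves $\db u_a=f$ and tends to $v(a)$ along every $a$--line as $\lambda\to\infty$. On constant loops $u_a=v$. The function $u(a,x)=u_a(x)$ is smooth on $Z$, and $\db u$ is the pullback of $f$ by $(a,x)\mapsto x$.
\end{prop}

The proof rests on the following special case of [L1, Theorem 5.4].

\begin{lem}\label{fib}
Let $Y$ be a Fr\'echet space, $w\in C^\infty(Y)$, and $\varphi$ a closed $(0,1)$ form on $Y\times\Bp$ that restricts to $\db w$ on $Y\times\{\infty\}$. There is a unique smooth $V$ with $\db V=\varphi$ and $V(\cdot,\infty)=w$. On each fiber $\{y\}\times\Bp$, $|V-w|$ is bounded by an absolute constant times the sup norm of the restriction of $\varphi$ to that fiber.
\end{lem}

\begin{proof}
By a partition of unity on $\Bp$, write the restriction of $\varphi$ to the fibers as a sum of two forms, supported in $U_\infty$ and in $U_0$. Take their Cauchy transforms in the coordinates $\lambda$ and $1/\lambda$, add them, and correct the sum by a function of $y$. This produces a smooth $V$ that solves the equation on each fiber, equals $w$ at $\infty$, and obeys the estimate. These conditions determine $V$.

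The form $\psi=\varphi-\db V$ is closed and vanishes on vectors tangent to the fibers. Hence for a constant vector field $\eta\in Y$ the function $\psi(\eta)$ is holomorphic on each fiber. It vanishes at $\infty$, so $\psi=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cusp}]
Uniqueness, and the equality $u_a=v$ on constant loops, follow from Liouville's theorem on $a$--lines. Apply the lemma with $Y=\Bc\times L\Bc$, $\varphi=P^*f$, $w=v(\zeta)$. The solution is unique, so it satisfies $V(\zeta,y,\lambda)=V(\zeta,y+\lambda,0)$ for $\lambda\in\Bc$. Therefore
\begin{equation}\label{uV}
u_\zeta(x)=V\Bigl(\zeta,\frac1{\zeta-x},0\Bigr)
\end{equation}
satisfies $u_\zeta(P(\zeta,y,\lambda))=V(\zeta,y,\lambda)$, and has all the required properties for $\zeta\in\Bc$. To include $a=\infty$, do the same for $g^*f$ with $g\zeta=1/\zeta$. The two solutions match by uniqueness.
\end{proof}

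The \emph{cocycle of $f$} is the function
\[
h_{ab}(x)=u_b(x)-u_a(x),\qquad (a,b,x)\in\Omega.
\]
It is holomorphic on $\Omega$ and independent of the choice of $v$. By the estimate in Lemma \ref{fib} it depends continuously on $f$. If $h=0$, then the $u_a$ patch together and $f$ is exact. If $f=\db w$, we may take $u_a=w$, and then $h=0$. So $[f]\mapsto h$ is a continuous injective linear map on $H^{0,1}(L\Bp)$. By uniqueness, the cocycle of $g^*f$ is $h_{ga,gb}(gx)$. Likewise, if $\kappa$ is a $C^k$ diffeomorphism of $S^1$, the pullback of $f$ by $x\mapsto x\circ\kappa$ has cocycle $h_{ab}(x\circ\kappa)$.

\section{The map $\alpha$}

The differential $d_\zeta h_{a\zeta}(x)$ does not depend on $a$. It is a one--form in $\zeta$, holomorphic in $(\zeta,x)\in Z$. For finite $\zeta$ we may use $(\zeta,1/(\zeta-x))\in\Bc\times L\Bc$ as coordinates on $Z$, and so
\begin{equation}\label{F}
d_\zeta h_{a\zeta}(x)=\frac{\partial u_\zeta(x)}{\partial\zeta}\,d\zeta=F\Bigl(\zeta,\frac1{\zeta-x}\Bigr)d\zeta
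\end{equation}
defines a holomorphic function $F=\alpha(f)$ on $\Bc\times L\Bc$. It depends only on $[f]$, and does so continuously.

\begin{thm}\label{alpha}
The function $\alpha(f)$ belongs to $\fF$.
\end{thm}

We begin by looking at $V$ near $\lambda=\infty$, in the coordinate $\mu=1/\lambda$. Define
\begin{equation}\label{R}
R(\zeta,y)=\frac{\partial V}{\partial\mu}\Big|_{\mu=0}+\frac{\partial v}{\partial\zeta}(\zeta).
\end{equation}

\begin{prop}\label{FR}
The function $R$ is holomorphic in $y$, and its homogeneous terms satisfy $F_m=(1-2m)R_m$. Moreover $F$ satisfies {\rm(1)} and {\rm(3)}, and $\alpha(g^*f)=g^*F$ for $g\in G$.
\end{prop}

\begin{proof}
We have $P=\zeta-\mu/(1+\mu y)$. So at $\mu=0$ the curve $P(\zeta,y,\cdot)$ agrees to first order with the curve of constant loops $\zeta-\mu$. Hence the smooth function $V-v(\zeta-\mu)$ and its $\bar\mu$ derivative both vanish at $\mu=0$, and
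\begin{equation}\label{exp}
V=v(\zeta-\mu)+\mu R(\zeta,y)+O(|\mu|^2).
\end{equation}
This Taylor expansion may be differentiated in $y$. The differential of $P$ in $y$ is $O(|\mu|^2)$, and $\db V=P^*f$, so $\db_yV=O(|\mu|^2)$. Thus $R$ is holomorphic in $y$. Also $R(\zeta,0)=0$, because $V=v(\zeta-\mu)$ when $y=0$.

By \eqref{uV} and \eqref{F}, $F(\zeta,y)=\partial_\zeta V-\partial_yV[y^2]$ at $\lambda=0$, where $\partial_y$ is the complex linear part of the differential in $y$. Replace $y$ by $y+\lambda$, and use $V(\zeta,y+\lambda,0)=V(\zeta,y,\lambda)$ together with its consequence $\partial_yV[1]=\partial_\lambda V=-\mu^2\partial_\mu V$. We obtain
\[
F(\zeta,y+\lambda)=\partial_\zeta V-\partial_yV[y^2]-\frac2\mu\,\partial_yV[y]+\partial_\mu V,
\]
the right hand side being evaluated at $(\zeta,y,\lambda)$. By \eqref{R} and \eqref{exp} it tends to $R(\zeta,y)-2R'(\zeta,y)[y]$ as $\lambda\to\infty$. The left hand side is entire in $\lambda$, so it is constant and equal to this limit. This proves (3), and $F_m=(1-2m)R_m$. In particular $F_0=0$.

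Next fix $y$ and put $x=y/(1+y/\zeta)$, so that $1/(\zeta-x)=1/\zeta+y/\zeta^2$. As $\zeta\to\infty$, the point $(\zeta,x)$ tends to $(\infty,y)\in Z$, where the form \eqref{F} is holomorphic. By (3), then, $F(\zeta,y/\zeta^2)=O(\zeta^{-2})$. After rescaling $y$ this is (1) for $\zeta\ne0$; for $\zeta=0$, (1) follows from $F_0=0$. Finally, the form \eqref{F} that belongs to $g^*f$ is the pullback by $g$ of the one that belongs to $f$. In view of \eqref{mob} and (3), this says $\alpha(g^*f)=g^*F$.
\end{proof}

\begin{lem}\label{quad}
If $\xi,\eta$ have disjoint supports, then $F''(\zeta,0)[\xi,\eta]=0$.
\end{lem}

\begin{proof}
Let $\SO\subset G$ be the group of rotations, with Haar probability measure $dg$. The representations \eqref{rep} of $\SO$ are irreducible, of dimensions $2m-1$; see [BD, Chapter II]. By the orthogonality of characters, the operator $3\int_{\SO}(\operatorname{tr}g)\,g^*\,dg$ is the identity when $m=2$, and zero otherwise. Hence
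\[
\tilde h_{ab}(x)=3\int_{\SO}(\operatorname{tr}g)\,h_{ga,gb}(gx)\,dg
\]
is holomorphic on $\Omega$ and satisfies $d_\zeta\tilde h_{a\zeta}(x)=F_2(\zeta,1/(\zeta-x))\,d\zeta$. If $x$ misses the arc $[0,\infty]$, then $\tilde h_{0\infty}(x)$ is the integral of this form over the arc. Differentiating twice in $x$, and using $\xi\eta=0$, we get
\[
\tilde h''_{0\infty}(x)[\xi,\eta]=\int_0^\infty F''(\zeta,0)\Bigl[\frac\xi{(\zeta-x)^2},\frac\eta{(\zeta-x)^2}\Bigr]d\zeta .
\]

Choose a real $\theta\in C^\infty(S^1)$ that equals $0$ on $\supp\xi$ and $1$ on $\supp\eta$. For every $s\in\Bc$ the loop $x_s=-e^{s\theta}$ misses $0$ and $\infty$. So $I(s)=\tilde h''_{0\infty}(x_s)[\xi,\eta]$ is an entire function. For real $s$ the loop misses $[0,\infty]$. Put $q(\zeta)=F''(\zeta,0)[\xi,\eta]$, a polynomial of degree $\le2$. For real $s\ne0$, partial fractions give
\[
I(s)=\int_0^\infty\frac{q(\zeta)\,d\zeta}{(\zeta+1)^2(\zeta+e^s)^2}
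=\frac{q(-1)+e^{-s}q(-e^s)+s\,q'(-1)}{(e^s-1)^2}-\frac{2s\,q(-1)}{(e^s-1)^3}.
\]
The last expression has a triple pole at $s=2\pi i$ unless $q(-1)=0$. Thus $q(-1)=0$. Applying this to $g^*f$, with $g$ an arbitrary translation of $\Bc$, we conclude $q\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alpha}]
Only (2) is left. Fix $\zeta\in\Bc$ and $z\in L\Bc$. Let $A$ be the biholomorphism of $L\Bp$ that adds $z$ to $1/(\zeta-x)$, so that
\[
A\,P(\zeta,y,\lambda)=P(\zeta,y+z,\lambda).
\]
Mark with a hat the objects that belong to the closed form $A^*f$. The functions $\hat V(\zeta,y,\cdot)$ and $V(\zeta,y+z,\cdot)$ solve the same $\db$ equation on $\Bp$, so they have the same $\mu$ derivative. By \eqref{R}, $\hat R(\zeta,y)-R(\zeta,y+z)$ is independent of $y$. If $\xi,\eta$ have disjoint supports, then Proposition \ref{FR} and Lemma \ref{quad}, applied to $A^*f$, give
\[
R''(\zeta,z)[\xi,\eta]=\hat R''(\zeta,0)[\xi,\eta]=-\tfrac13\hat F''(\zeta,0)[\xi,\eta]=0 .
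\]
As $z$ is arbitrary, the same holds for each $R_m$, hence for each $F_m$, and for $F$. Lemma \ref{loc} now yields (2).
\end{proof}

\section{The kernel of $\alpha$}

For $(a,b,x)\in\Omega$ with $a\neq b$, let $\ind_{ab}x$ be the winding number of $gx$ about $0$, where $g\in G$, $ga=0$, $gb=\infty$. Put $\ind_{aa}x=0$. Like $h$, this function satisfies the cocycle relation.

\begin{thm}\label{ker}
If $\alpha(f)=0$, then $h$ is a constant multiple of $\ind$.
\end{thm}

\begin{proof}
By \eqref{F}, $h_{ab}(x)$ is locally constant in $a$ and $b$. For $r\in\mathbb Z$ let $\Omega_r\subset\Omega$ be the open set where $a\ne b$ and $\ind_{ab}x=r$. It is connected, since it consists of the triples $(g0,g\infty,g(e^{2\pi irt+w}))$ with $g\in G$, $w\in L\Bc$. We show that $h$ is constant on $\Omega_r$. By analytic continuation it is enough to do so near one point. Since $h_{ab}(x)=0$ when $x$ does not separate $a$ from $b$, we have $h=0$ on $\Omega_0$.

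Fix $r\ne0$, and write $b(x)$ for the antipode of $x(0)$. Let $N$ be the open set of loops $x$ such that $(a,b(x),x)\in\Omega_r$ for some $a$. On $N$ define
\[
\Theta(x)=h_{a,b(x)}(x).
\]
The choice of $a$ is immaterial, because $h=0$ on $\Omega_0$. The function $\Theta$ is holomorphic, because locally both $a$ and $b(x)$ can be held fixed without changing its value.

Take a closed disc $\Delta\subset\Bc$ and a closed triangle $T\subset\Bc$, each with $0$ on its boundary. Choose $y,z\in C^\infty(S^1)$ with disjoint supports and $y(0)=z(0)=0$, such that $y$ runs $r$ times around $\partial\Delta$ and $z$ runs $r$ times around $\partial T$. Let $\Gamma$ be the biholomorphism $x\mapsto x/(1+zx)$ of $L\Bp$, and put
\[
x_\lambda=\Gamma(y+\lambda),\qquad\lambda\in\Bp .
\]
This loop starts at $\lambda$. It runs $r$ times around the boundary of each of the sets
\[
\Delta_\lambda=\lambda+\Delta,\qquad T_\lambda=\{1/(\lambda^{-1}+w)\colon w\in T\}.
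\]
If $\Delta$ and $T$ are small enough, then for every $\lambda$ neither set contains $b(x_\lambda)$, the antipode of $\lambda$. The sets are M\"obius images of a disc and of a triangle, except that $\Delta_\infty$ and $T_0$ are points. So they never coincide, and there is an $a$ interior to one of them and outside the other. For this $a$ we have $\ind_{a,b(x_\lambda)}x_\lambda=r$. Thus $x_\lambda\in N$ for all $\lambda\in\Bp$.

By compactness, the curve $\lambda\mapsto\Gamma(\eta+\lambda)$ also lies in $N$ for all $\eta\in L\Bc$ near $y$. Liouville's theorem gives $\Theta(\Gamma(\eta))=\Theta(\Gamma(\infty))$. So $\Theta$ is constant near $\Gamma(y)$. Consequently $h$ is constant near a point of $\Omega_r$, hence equal to a constant $c_r$ on all of $\Omega_r$.

Finally, given three distinct points $a,b,e$, there is a loop with $\ind_{ab}=r$ and $\ind_{be}=1$. The cocycle relation gives $c_{r+1}=c_r+c_1$ for all $r\in\mathbb Z$, so $h=c_1\ind$.
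\end{proof}

\section{The map $\beta$}

\begin{thm}\label{beta}
There is a continuous linear map $\beta\colon\Bc\oplus\fF\to H^{0,1}(L\Bp)$ such that $\alpha\beta(c,F)=F$, and the cocycle of $\beta(1,0)$ is $-2\pi i\ind$. It commutes with $G$ and with $C^k$ diffeomorphisms of $S^1$.
\end{thm}

\begin{proof}
Let $D$ be the density of $(c,F)$ from Proposition \ref{dens}. For compact $K\subset S^1$, let $L_K\subset L\Bc$ be the closed subspace of functions supported in $K$.

(a) \emph{A localized cocycle.} For $\rho\in L_K$, $x\in L\Bp$, and $\zeta\in\Bc\setminus x(K)$, put
\[
\omega(\zeta,x;\rho)=D\Bigl(\zeta,\frac\sigma{\zeta-x};\rho\Bigr)d\zeta,
\]
where $\sigma\in L\Bc$ equals $1$ near $K$ and is supported in $\{t\colon x(t)\neq\zeta\}$. By Proposition \ref{dens}c the choice of $\sigma$ is immaterial. One $\sigma$ serves for all nearby $(\zeta,x)$, so $\omega$ is holomorphic in $(\zeta,x,\rho)$. By \eqref{mob} and Proposition \ref{dens}b--d, the pullback of $\omega$ by $(\zeta,x)\mapsto(g\zeta,gx)$ is the form associated with $(c,g^*F)$. Taking $g\zeta=1/\zeta$, we see that $\omega$ extends holomorphically to all $\zeta\in\Bp\setminus x(K)$.

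Now let $a,b\notin x(K)$. Choose a finite partition of unity $\{\sigma_j\}\subset L\Bc$ on $S^1$, so fine that each $x(K\cap\supp\sigma_j)$ lies in the interior of a closed round disc $\Delta_j\subset\Bp$ that is smaller than a hemisphere and misses $a,b$. Define
\begin{equation}\label{H}
H_{ab}(x;\rho)=\sum_j\int_a^b\omega(\zeta,x;\sigma_j\rho),
\end{equation}
the $j$'th path running outside $\Delta_j$. Suppose $\{\tilde\sigma_i,\tilde\Delta_i\}$ is another choice. The form $\omega(\cdot,x;\sigma_j\tilde\sigma_i\rho)$ is holomorphic off $\Delta_j\cap\tilde\Delta_i$. This set is convex or empty, so its complement is simply connected. The form therefore has the same integral along a path outside $\Delta_j$ as along one outside $\tilde\Delta_i$. Summing over $i,j$ shows that \eqref{H} is independent of all choices.

The same choices serve for all nearby $(a,b,x)$ and all $\rho\in L_K$. Hence $H$ is holomorphic in all its variables and linear in $\rho$. It satisfies the cocycle relation in $a,b$, and $d_\zeta H_{a\zeta}=\omega$. It vanishes when $x$ is constant, by Proposition \ref{dens}b. Put
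\[
h_{ab}(x)=H_{ab}(x;1),\qquad(a,b,x)\in\Omega .
\]
By Proposition \ref{dens}a, $d_\zeta h_{a\zeta}(x)=F(\zeta,1/(\zeta-x))\,d\zeta$. By construction, the function that belongs to $(c,g^*F)$ is $h_{ga,gb}(gx)$.

(b) \emph{The closed form.} Fix $\chi_0,\chi_\infty\in C^\infty(\Bp)$ with $\chi_0+\chi_\infty=1$, such that $\chi_0$ vanishes near $0$ and $\chi_\infty$ vanishes near $\infty$. Define
\begin{equation}\label{u}
u_a(x)=H_{0a}(x;\chi_0\circ x)+H_{\infty a}(x;\chi_\infty\circ x),\qquad(a,x)\in Z.
\end{equation}
For $x$ near a given loop, $\chi_0\circ x$ is supported in a fixed compact set on which $x\ne0$, and similarly for $\chi_\infty\circ x$. So $u$ is defined and smooth on $Z$. By the cocycle relation $u_b-u_a=h_{ab}$, which is holomorphic. Hence the forms $\db u_a$ patch to a closed form $f$ on $L\Bp$, and we set $\beta(c,F)=[f]$.

The holomorphic functions $D$, $\omega$, $H$ depend continuously on $(c,F)$, in the compact--open and so in the compact--$C^\infty$ topology. Locally, \eqref{u} only composes $H$ with smooth maps that do not depend on $(c,F)$. Therefore $\beta$ is continuous.

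(c) \emph{The cocycle of $f$ is $h$.} The $u_a$ vanish on constant loops, so we may take $v=0$. By Proposition \ref{cusp} we have to show that $u_a\to0$ along $a$--lines. Now $u_a=u_b-h_{ab}$, and as $x$ tends to the constant loop $a$, $u_b(x)\to0$ locally uniformly in $b\ne a$. It thus suffices to show $h_{ab}(x)\to0$ along an $a$--line, with $b$ allowed to vary as long as it stays away from $a$. By the $G$--equivariance of $h$ we may assume $a=0$. The line is then $x_\mu=-\mu/(1+\mu y)$, $\mu\to0$.

Take $b=\mu/|\mu|$. For small $\mu$ the segment $\zeta=\mu\tau$, $0\le\tau\le1/|\mu|$, misses the loop $x_\mu$, and along it
\[
\frac1{\zeta-x_\mu}=\frac1{\mu(1+\tau)}+\frac1{(1+\tau)^2}\cdot\frac y{1+\mu y\tau/(1+\tau)} .
\]
The first term is a constant loop, which by (3) does not affect $F$. The last fraction stays in a compact subset of $L\Bc$. As $|\zeta|\le1$ and $F_0=0$, it follows that $F(\zeta,1/(\zeta-x_\mu))=O((1+\tau)^{-2})$, uniformly in $\mu$. Integrating over the segment gives $h_{0b}(x_\mu)=O(|\mu|)$, as required.

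(d) \emph{Conclusion.} By (c), $\alpha\beta(c,F)=F$. A class is determined by its cocycle, so $\beta$ commutes with $G$. A diffeomorphism $\kappa$ of $S^1$, acting on $(\Phi,F)$, changes \eqref{D} into $D(\zeta,y\circ\kappa;\rho\circ\kappa)$, and hence changes $h$ into $h_{ab}(x\circ\kappa)$. So $\beta$ commutes with $\kappa$ as well. Finally, if $(c,F)=(1,0)$, then $D=\int_{S^1}\rho\,dy$. For $x\in L\Bc$ and $a,b\in\Bc$ this gives $\omega=\bigl(\int_{S^1}\rho\,(\zeta-x)^{-2}dx\bigr)d\zeta$, and
\[
h_{ab}(x)=\int_{S^1}\Bigl(\frac1{a-x}-\frac1{b-x}\Bigr)dx=-2\pi i\ind_{ab}x .
\]
By $G$--equivariance, $h=-2\pi i\ind$ on all of $\Omega$.
\end{proof}

\section{Synthesis}

By Theorem \ref{alpha}, $\alpha$ is a continuous linear map $H^{0,1}(L\Bp)\to\fF$, and by Theorem \ref{beta}, $\alpha\beta(c,F)=F$. Since a class is determined by its cocycle, Theorems \ref{ker} and \ref{beta} show that the kernel of $\alpha$ is the line spanned by $\beta(1,0)\ne0$. Hence $\beta$ is bijective. The linear form
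\[
\ell[f]=-\frac1{2\pi i}\,h_{0\infty}(e^{2\pi it})
\]
is continuous, and equals $1$ on $\beta(1,0)$. So the inverse
\[
\beta^{-1}[f]=\Bigl(\ell\bigl([f]-\beta(0,\alpha(f))\bigr),\ \alpha(f)\Bigr)
\]
is continuous too. This proves Theorem \ref{main}. Theorem \ref{equi} is contained in Theorem \ref{beta}.

It remains to justify the comment made after Theorem \ref{equi}. By \eqref{rep}, an $F\in\fF$ is fixed by $G$ exactly when $F=F_1$. Thus $\beta$ and \eqref{Phi} identify the $G$--fixed part of $H^{0,1}(L\Bp)$ with $\Lambda^*$, taken with the compact--open topology; this recovers [LZ, Theorem 0.3]. Suppose some $G$--isomorphism $H^{0,1}(L\Bp)\approx\Bc\oplus\fF$ made the orientation preserving diffeomorphisms act on the two summands separately, and trivially on $\Bc$. The projection on $\Bc$ would then be a nonzero invariant continuous linear form on $\Lambda^*$. By the Mackey--Arens theorem it would be evaluation at a nonzero invariant one--form on $S^1$. No such form exists: only the multiples of $dt$ are invariant under rotations, and $dt$ is not invariant under other diffeomorphisms.

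\begin{thebibliography}{BDLR}

\bibitem[BD]{BD} T.~Br\"ocker, T.~tom Dieck, \emph{Representations of compact Lie groups}, Springer, New York, 1985.

\bibitem[BDLR]{BDLR} C.~Brouder, N.~V.~Dang, C.~Laurent-Gengoux, K.~Rejzner, \emph{Properties of field functionals and characterization of local functionals}, J. Math. Phys. 59 (2018), 023508; arXiv:1705.01937.

\bibitem[EPW]{EPW} M.~Eastwood, R.~Penrose, R.~O.~Wells, \emph{Cohomology and massless fields}, Comm. Math. Phys. 78 (1981), 305--351.

\bibitem[FOT]{FOT} M.~Fukushima, Y.~Oshima, M.~Takeda, \emph{Dirichlet forms and symmetric Markov processes}, de Gruyter, Berlin, 1994.

\bibitem[L1]{L1} L.~Lempert, \emph{The Dolbeault complex in infinite dimensions I}, J. Amer. Math. Soc. 11 (1998), 485--520.

\bibitem[L2]{L2} L.~Lempert, \emph{Holomorphic functions on (generalised) loop spaces}, Math. Proc. R. Ir. Acad. 104A (2004), 35--46.

\bibitem[LS]{LS} L.~Lempert, E.~Szab\'o, \emph{Rationally connected varieties and loop spaces}, arXiv:math/0507449.

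\bibitem[LZ]{LZ} L.~Lempert, N.~Zhang, \emph{Dolbeault cohomology of a loop space}, Acta Math. 193 (2004), 241--268. Numbering as in arXiv:math/0403405.

\bibitem[MZ]{MZ} J.~J.~Millson, B.~Zombro, \emph{A K\"ahler structure on the moduli space of isometric maps of a circle into Euclidean space}, Invent. Math. 123 (1996), 35--59.

\bibitem[Z]{Z} N.~Zhang, \emph{The Picard group of the loop space of the Riemann sphere}, arXiv:math/0602667.

\end{thebibliography}

\end{document}
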